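# A short proof that $c_0$ embeds isometrically in the pointwise norm-attaining Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Jung, Lee and Roldán proved that every infinite metric space $M$ has a subspace $M_0$ on which the pointwise norm-attaining Lipschitz functions contain an isometric copy of $c_0$. We give a short proof that uses only the triangle inequality and a diagonal subsequence. The proof also shows that one can take $M_0=M$, which answers the main question of their paper.

## 1. Introduction

Let $(M,d)$ be a metric space with a base point $0$. Let $\operatorname{Lip}_0(M)$ be the Banach space of Lipschitz functions $f\colon M\to\mathbb R$ with $f(0)=0$, normed by the least Lipschitz constant $\|f\|$. Following [2], we say that $f$ *attains its pointwise norm*, and write $f\in\operatorname{PNA}(M)$, if there is $p\in M$ such that
$$
\sup_{q\ne p}\frac{|f(p)-f(q)|}{d(p,q)}=\|f\|.
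$$
If the quotient equals $\|f\|$ for some pair $p\neq q$, then $f$ *strongly attains its norm*, and we write $f\in \operatorname{SNA}(M)$. Thus $\operatorname{SNA}(M)\subseteq\operatorname{PNA}(M)$.

### Previous results

Let $M$ be infinite.

- Cúth and Johanis [3, Theorem 5] showed that $\operatorname{Lip}_0(M)$ contains $\ell_\infty$ isometrically.
- Avilés, Martínez-Cervantes, Rueda Zoca and Tradacete [1] showed that $\operatorname{SNA}(M)$ contains $c_0$ isomorphically when $M$ is complete.
- Dantas, Medina, Quilis and Roldán [4, Theorems 4.1 and 4.2] showed that $\operatorname{SNA}(M)$ need not contain $c_0$ isometrically, but that it does when $M$ is not uniformly discrete.
- The main theorem of Choi, Jung, Lee and Roldán [2, Theorem 4.11] states that **there is a subspace $M_0\subseteq M$ such that $\operatorname{PNA}(M_0)$ contains $c_0$ isometrically**. They ask whether this holds for $M$ itself [2, Question 4.1].

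The only proof of the last theorem that I know is the original one, which has four branches. The case where $M$ is not uniformly discrete is quoted from [4], whose proof uses Ramsey's theorem and two theorems of [1]. The bounded uniformly discrete case is split in two by another application of Ramsey's theorem. The unbounded case uses recursively defined radii. Each branch has its own functions and its own Lipschitz estimates.

### What is new

We prove the following. Taking $M_0=M$ gives the main theorem of [2].

**Theorem.** *For every infinite pointed metric space $M$ there is a linear isometry $T\colon c_0\to\operatorname{Lip}_0(M)$ whose range is contained in $\operatorname{PNA}(M)$.*

The complete proof is in Section 2 and quotes no result from [1]–[4]. It is simpler than the earlier proof in three ways.

1. One argument treats all bounded spaces. Uniform discreteness, accumulation points and completeness play no role, so the theorems imported from [1] and [4] are not needed.
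2. Ramsey's theorem and the quantitative induction of [2] are replaced by one observation: in a suitable sequence of balls, a ball that has been shrunk by any amount overlaps only finitely many of the others.
3. There is one formula for the embedding and one Lipschitz estimate, valid on all of $M$.

Several ingredients come from earlier work. Tent functions on non-overlapping balls are used in [3, Lemma 4]. The proof of [3, Theorem 5] uses rapidly escaping balls in unbounded spaces, and it shrinks pairs of balls along a convergent sequence. The radii $s_n$ below, the two alternatives in the Lemma, and the choice of signs in the embedding all have counterparts for uniformly discrete spaces in [2, Section 4].

## 2. The proof

By a *ball* we mean a pair $(x,r)$ with $x\in M$ and $r>0$. Two balls $(x,r)$ and $(y,s)$ *overlap* if $r+s>d(x,y)$, and they *touch* if $r+s=d(x,y)$. A *packing* is a sequence of balls $(x_n,r_n)_{n\ge1}$ no two of which overlap.

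**Lemma.** *Every infinite metric space has a packing $(x_n,r_n)_{n\geq 1}$ with one of the following properties:*

**(A)** $\ r_{2k-1}+r_{2k}=d(x_{2k-1},x_{2k})$ *for every $k$;*

**(B)** $\ \displaystyle\lim_{m\to\infty}\frac{r_n+r_m}{d(x_n,x_m)}=1$ *for every $n$.*

*Proof.* **Suppose that $M$ is unbounded.** Fix $x_0\in M$ and write $|x|=d(x,x_0)$. For $m\ge1$ choose $x_m$ with $|x_m|>2m|x_{m-1}|$, and put $r_m=|x_m|-2|x_{m-1}|>0$. For $1\le n<m$ we have
$$
r_n+r_m\le |x_n|+\bigl(|x_m|-2|x_n|\bigr)\le d(x_n,x_m),
$$
so these balls form a packing. For fixed $n$, both $(r_n+r_m)/|x_m|$ and $d(x_n,x_m)/|x_m|$ tend to $1$. Hence (B) holds.

**Suppose that $M$ is bounded.** Take a sequence $(y_n)$ of distinct points. After passing to a diagonal subsequence, we may assume that $L_n=\lim_m d(y_n,y_m)$ exists for every $n$. After passing to a further subsequence, we may assume that $L=\lim_n L_n$ exists. Put $s_n=L_n-L/2$. Then $s_m\to L/2$, so
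$$
\lim_{m\to\infty}(s_n+s_m)=L_n=\lim_{m\to\infty}d(y_n,y_m)\qquad\text{for every }n. \tag{1}
$$
After dropping finitely many terms, we have $L_n\geq s_n>0$ for all $n$. This is clear if $L>0$. If $L=0$, then $s_n=L_n$ vanishes only when $y_m\to y_n$, which happens for at most one $n$.

If some tail of the sequence of balls $(y_n,s_n)$ contains no overlapping pair, then that tail is a packing, and (1) gives (B).

Otherwise, every tail contains an overlapping pair. Take such a pair, with indices $i\ne j$, and multiply both radii by $\lambda=d(y_i,y_j)/(s_i+s_j)\in(0,1)$. The two shrunken balls touch. For $n\in\{i,j\}$, (1) gives
$$
\lim_{m\to\infty}\bigl(d(y_n,y_m)-\lambda s_n-s_m\bigr)=(1-\lambda)s_n>0 .
$$
So there is a tail, starting after $i$ and $j$, none of whose balls overlaps either shrunken ball. Repeat the step inside that tail, and continue indefinitely. Shrinking never creates an overlap, so the successive shrunken pairs form a packing with property (A). $\square$

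*Proof of the Theorem.* Take a packing from the Lemma, and define the $1$-Lipschitz functions
$$
t_n(x)=\max\{r_n-d(x,x_n),\,0\}\qquad(x\in M).
$$
We have $t_n(x_n)=r_n>0$. Since the balls do not overlap, at most one $t_n$ is nonzero at any given point. Moreover,
$$
\sum_n|t_n(x)-t_n(y)|\le d(x,y)\qquad(x,y\in M). \tag{2}
$$
This is clear if at most one term is nonzero. Otherwise $t_n(x)>0$ and $t_m(y)>0$ for some $n\ne m$, and the sum equals
$$
r_n+r_m-d(x,x_n)-d(y,x_m)\le d(x_n,x_m)-d(x,x_n)-d(y,x_m)\le d(x,y).
$$

Partition $\mathbb N$ into blocks $I_1,I_2,\dots$ as follows. In case (A), take $I_k=\{2k-1,2k\}$. In case (B), take any partition into infinitely many infinite sets. Put $n_k=\min I_k$ and $J_k=I_k\setminus\{n_k\}$. In both cases
$$
\sup_{m\in J_k}\frac{r_{n_k}+r_m}{d(x_{n_k},x_m)}=1\qquad\text{for every }k. \tag{3}
$$
For $a=(a_k)\in c_0$ define, pointwise on $M$,
$$
f_a=\sum_k a_k\Bigl(t_{n_k}-\sum_{m\in J_k}t_m\Bigr),\qquad Ta=f_a-f_a(0).
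$$
The map $T$ is linear, and (2) gives $\|Ta\|\le\|a\|_\infty$.

Since $a\in c_0$, there is $k$ with $|a_k|=\|a\|_\infty$. For $m\in J_k$ we have $f_a(x_{n_k})-f_a(x_m)=a_k(r_{n_k}+r_m)$. By (3),
$$
\sup_{m\in J_k}\frac{|Ta(x_{n_k})-Ta(x_m)|}{d(x_{n_k},x_m)}=\|a\|_\infty .
$$
Hence $\|Ta\|=\|a\|_\infty$, and $Ta$ attains its pointwise norm at $x_{n_k}$. $\square$

## 3. Complements

Nothing in this section is needed for the Theorem.

In case (A), each $J_k$ is a singleton, so $T(c_0)\subseteq\operatorname{SNA}(M)$. This gives a short proof of the result that [2] imports from [4].

**Corollary** ([4, Theorem 4.2]). *If $\inf_{p\neq q}d(p,q)=0$, then $\operatorname{SNA}(M)$ contains $c_0$ isometrically.*

*Proof.* It suffices to find a packing with property (A).

Suppose first that $M$ contains a Cauchy sequence of distinct points. Apply the argument for the bounded case of the Lemma to this sequence. Then $L=0$, so the triangle inequality gives $d(y_n,y_m)\le L_n+L_m=s_n+s_m$. Any two of these balls therefore overlap or touch, and both branches of the argument give (A).

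Suppose now that there is no such sequence. Choose $p_k\ne q_k$ with $d(p_k,q_k)\to0$. No point occurs infinitely often in $(p_k)$, since it would be an accumulation point. Hence $(p_k)$ has no Cauchy subsequence, and its range is not totally bounded. After passing to a subsequence, there is $\varepsilon>0$ such that $d(p_k,p_l)\ge\varepsilon$ for $k\ne l$ and $d(p_k,q_k)\le\varepsilon/3$ for all $k$. Give both $p_k$ and $q_k$ the radius $d(p_k,q_k)/2\le\varepsilon/6$. Points from different pairs are at least $\varepsilon/3$ apart, so this is a packing with property (A). $\square$

**Neither alternative in the Lemma can be omitted.** Give $\mathbb N$ the metric $d(n,m)=1+1/\max\{n,m\}$ for $n\ne m$. By [4, Theorem 4.1], the strongly norm-attaining functions on this space contain no isometric copy of $c_0$. So no packing in it satisfies (A).

In $[0,1]$, no packing satisfies (B). Indeed, the radii of a packing tend to $0$. If $z$ is a cluster point of the centres, then (B) forces $r_n=|x_n-z|$ for all $n$. Two balls with centres on the same side of $z$ would then overlap.

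**The space $c_0$ cannot be replaced by $\ell_1$ or $\ell_\infty$ in the Theorem.** If $M$ is countably infinite and all nonzero distances equal $1$, then $\operatorname{PNA}(M)$ contains no isometric copy of $\ell_1$ [2, Theorem 2.9], and hence none of $\ell_\infty$.

## References

Theorem numbers refer to the arXiv versions.

[1] A. Avilés, G. Martínez-Cervantes, A. Rueda Zoca and P. Tradacete, *Infinite dimensional spaces in the set of strongly norm-attaining Lipschitz maps*, Rev. Mat. Iberoam.; arXiv:2204.12529.

[2] G. Choi, M. Jung, H. J. Lee and Ó. Roldán, *Embeddings of infinite-dimensional spaces in the sets of norm-attaining Lipschitz functions*, arXiv:2312.00393 (2023).

[3] M. Cúth and M. Johanis, *Isometric embedding of $\ell_1$ into Lipschitz-free spaces and $\ell_\infty$ into their duals*, Proc. Amer. Math. Soc. 145 (2017); arXiv:1604.04131.

[4] S. Dantas, R. Medina, A. Quilis and Ó. Roldán, *On isometric embeddings into the set of strongly norm-attaining Lipschitz functions*, Nonlinear Anal. 232 (2023); arXiv:2208.02916.
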